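\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\title[Drinfeld Hecke algebras for symmetric groups]
{A short proof of the classification of\\ Drinfeld Hecke algebras for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawzik and Shepler classified the Drinfeld Hecke algebras for the
permutation representation of $S_n$ over any field of characteristic other
than $2$. They found a family with $n(n+1)/2$ parameters. We give a short
proof of their theorem, using no outside result except the Diamond Lemma.
The point is that a change of generators removes all the parameters but one,
even when the characteristic divides $n!$.
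\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic different from $2$, let $n\ge3$, and
let $G=S_n$ permute the basis $v_1,\dots,v_n$ of $V=\F^n$. We compose
permutations from right to left and write $gi$ for $g(i)$. Given bilinear
maps $\lambda\colon \F G\times V\to\F G$ and $\kappa\colon V\times V\to\F G$,
with $\kappa$ alternating, let $\cH_{\lambda,\kappa}$ be the algebra
generated by $\F G$ and $V$ with relations
\[
 gv_i-v_{gi}\,g=\lambda(g,v_i),\qquad [v_i,v_j]=\kappa(v_i,v_j).
\]
Filter it by $\deg v_i=1$ and $\deg g=0$. The \emph{standard monomials}
$v_1^{e_1}\cdots v_n^{e_n}g$ of degree at most $d$ span the $d$th filtered
piece. The algebra is called \emph{PBW}, or a \emph{Drinfeld Hecke algebra},
if the standard monomials form a basis. Equivalently, its associated graded
algebra is $S(V)\rtimes G$. For distinct $i,j,k$ put
\[
 C_{ijk}=(i\,j\,k)-(i\,k\,j)\in\F G,
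 \qquad\text{so that}\qquad C_{ijk}=C_{jki}=-C_{jik}.
\]

\begin{theorem}[{Krawzik--Shepler \cite[Theorem 7.4]{KS}}]\label{main}
The algebra $\cH_{\lambda,\kappa}$ is PBW if and only if there are scalars
$a_{ij}=-a_{ji}$ $(i\ne j)$, scalars $b_1,\dots,b_n$ with sum $0$, and a
scalar $c$, such that
\begin{align*}
 \lambda(g,v_i)&=\sum_{k=0}^{g(i)-i+n-1}b_{i+k}\,g
     +\sum_{j\ne i}(a_{ij}-a_{gi,gj})\,g\,(i\,j)
     &&(g\in G,\ 1\le i\le n),\\
 \kappa(v_i,v_j)&=\sum_{k\ne i,j}(c-a_{123}+a_{ijk})\,C_{ijk}
     &&(i\ne j).
\end{align*}
Here $a_{ijk}=a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}$, and indices on $b$
are read modulo $n$.
\end{theorem}

\subsection*{Previous work}
The algebras with $\lambda=0$ are due to Drinfeld \cite{D}, and those with
$\kappa=0$ include Lusztig's graded Hecke algebras \cite{L}. Over
$\mathbb C$, Ram and Shepler \cite{RS} classified the case $\lambda=0$ for
reflection groups. For $S_n$ the answer is the one-parameter family $\cD_t$
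defined below. They also converted Lusztig's algebras to Drinfeld's form by
adding elements of the group algebra to the generators. When $|G|$ is
invertible in $\F$, averaging over $G$ always gives such a conversion
\cite[Theorem 4.1]{SW}, \cite[Theorem 4.1]{KS}. For general groups in the
modular case the conversion can fail \cite[Section 5]{SW}.

To our knowledge, the only previous proof of Theorem~\ref{main} is the
original one. It works with $\lambda$ and $\kappa$ together, starting from
the five PBW conditions of Shepler and Witherspoon \cite[Theorem 3.1]{SW},
two of which are nonlinear. It solves these through thirteen auxiliary
results \cite[Sections 5 and 6]{KS}, using inductions on reflection length,
and then checks all five conditions for the full family.

\subsection*{What is new}
We show that for $S_n$ the deformation of the group action can be removed
without averaging, so also in the modular case. The reason is that
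stabilizers of points and of ordered pairs are generated by transpositions,
and so have no nonzero homomorphism to $(\F,+)$. Both directions of
Theorem~\ref{main} then reduce to the case $\lambda=0$, which is linear and
which we treat directly. The nonlinear PBW conditions never appear, and the
quadratic term $a_{ijk}$ comes from a single commutator in $\F G$.

The proof also gives a stronger statement. For $t\in\F$, let $\cD_t$ be
generated by $\F G$ and $x_1,\dots,x_n$ with relations
\begin{equation}\label{D}
 gx_i=x_{gi}\,g,\qquad [x_i,x_j]=t\sum_{k\ne i,j}C_{ijk}\quad(i\ne j).
\end{equation}

\begin{theorem}\label{iso}
The algebra in Theorem~\ref{main} is isomorphic to $\cD_{c-a_{123}}$ as a
filtered algebra, by an isomorphism that is the identity on $\F G$.
\end{theorem}

\section{The change of generators}

We first absorb the $b_k$ into the matrix $(a_{ij})$. Adopt the convention
$(i\,i)=1$, so that $g\,(i\,j)=(gi\ gj)\,g$ for all $i,j$. Call an
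$n\times n$ matrix $(a_{ij})$ over $\F$ \emph{admissible} if
$a_{ij}=-a_{ji}$ for $i\ne j$; its diagonal is arbitrary. The sequences
$(b_k)$ with sum $0$ are exactly those of the form
$b_k=a_{kk}-a_{k+1,k+1}$, with indices modulo $n$. The first sum in
Theorem~\ref{main} then telescopes to $(a_{ii}-a_{gi,gi})g$. With
$t=c-a_{123}$, the condition in Theorem~\ref{main} therefore says that
\begin{align}
 \lambda(g,v_i)&=\sum_{j=1}^n(a_{ij}-a_{gi,gj})\,g\,(i\,j),\label{lam}\\
 \kappa(v_i,v_j)&=\sum_{k\ne i,j}(t+a_{ijk})\,C_{ijk}\qquad(i\ne j)\label{kap}
\end{align}
for some admissible matrix $(a_{ij})$ and some $t\in\F$.

Given an admissible matrix, put
\[
 P_i=\sum_{j=1}^n a_{ij}\,(i\,j)\in\F G.
\]
Then \eqref{lam} says simply that
\begin{equation}\label{cob}
 \lambda(g,v_i)=gP_i-P_{gi}\,g.
\end{equation}

\begin{lemma}\label{shift}
In an algebra containing $\F G$, let $x_1,\dots,x_n$ satisfy $gx_i=x_{gi}g$
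for all $g,i$. Then for $i\ne j$,
\[
 [x_i+P_i,\;x_j+P_j]=[x_i,x_j]+\sum_{k\ne i,j}a_{ijk}\,C_{ijk}.
\]
\end{lemma}

\begin{proof}
Among the permutations $(i\,k)$, only $(i\,j)$ moves $j$. Hence
$[P_i,x_j]=a_{ij}(x_i-x_j)(i\,j)$. This is symmetric in $i$ and $j$, so the
cross terms $[P_i,x_j]+[x_i,P_j]$ cancel. Equal or disjoint transpositions
commute, so
\[
 [P_i,P_j]=\sum_{k\ne i,j}\Bigl(a_{ij}a_{jk}\,[(i\,j),(j\,k)]
   +a_{ik}a_{jk}\,[(i\,k),(j\,k)]+a_{ik}a_{ji}\,[(i\,k),(i\,j)]\Bigr).
\]
The three commutators are $C_{ijk}$, $-C_{ijk}$ and $C_{ijk}$, so the $k$th
summand is $a_{ijk}C_{ijk}$.
\end{proof}

\section{The listed algebras are PBW}

We use the following case of Bergman's Diamond Lemma \cite[Theorem 1.2]{B}.
Order the words in a finite ordered alphabet by length and then
lexicographically. Suppose an algebra is presented by rules that rewrite
distinct two-letter words as linear combinations of smaller words. Suppose
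also that, whenever $pq$ and $qr$ are left sides of rules, the two rewritings
of $pqr$ can be rewritten to a common expression. Then the words containing
no left side form a basis.

\begin{lemma}\label{exist}
The algebra $\cD_t$ is PBW for every $t\in\F$.
\end{lemma}

\begin{proof}
Put $K_{ij}=t\sum_{k\ne i,j}C_{ijk}$. In $\F G$ we have $K_{ji}=-K_{ij}$ and
$gK_{ij}=K_{gi,gj}\,g$. Take the letters $x_1<\dots<x_n$, followed by the
nonidentity elements of $G$. The rules are multiplication in $G$ (with $1$
as the empty word), together with
\[
 gx_i\to x_{gi}\,g,\qquad x_jx_i\to x_ix_j+K_{ji}\quad(j>i).
\]
The irreducible words are the standard monomials. The overlaps $ghh'$ and
$ghx_i$ resolve because $G$ is a group acting on the indices. For $gx_jx_i$,
the difference of the two rewritings reduces to $K_{gj,gi}\,g-gK_{ji}$, and
so to $0$. For $x_kx_jx_i$ with $k>j>i$, it reduces to
\[
 [K_{ji},x_k]+[K_{kj},x_i]+[K_{ik},x_j].
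\]
Now move group elements to the right. Since $[g,x_l]$ reduces to $0$ when
$g$ fixes $l$, only the $3$-cycles on $\{i,j,k\}$ contribute. They give
$-t\,[C_{ijk},\,x_i+x_j+x_k]$, which reduces to $0$ because they fix
$x_i+x_j+x_k$.
\end{proof}

Now let $\lambda$ and $\kappa$ be given by \eqref{lam} and \eqref{kap}. By
\eqref{cob} and Lemma~\ref{shift}, there is a homomorphism
\begin{equation}\label{phi}
 \cH_{\lambda,\kappa}\to\cD_t,\qquad g\mapsto g,\quad v_i\mapsto x_i+P_i.
\end{equation}
It sends $v_1^{e_1}\cdots v_n^{e_n}g$ to $x_1^{e_1}\cdots x_n^{e_n}g$ plus
terms of lower degree. By Lemma~\ref{exist}, these images form a basis of
$\cD_t$. So the standard monomials, which span $\cH_{\lambda,\kappa}$, are a
basis, and \eqref{phi} is an isomorphism of filtered algebras. This proves
Theorem~\ref{iso} and the ``if'' part of Theorem~\ref{main}.

\section{Every PBW algebra is on the list}

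In this section $\cH=\cH_{\lambda,\kappa}$ is PBW. In particular, the
elements $g$ and $v_ig$ of $\cH$ are linearly independent.

\begin{lemma}\label{action}
There is an admissible matrix $(a_{ij})$ for which \eqref{lam} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: only transpositions and the identity occur.}
Fix $g$, and write
\[
 p_i=g^{-1}\lambda(g,v_i)=\sum_{h\in G}p_i(h)\,h,
 \qquad\text{so that}\qquad v_i-p_i=g^{-1}v_{gi}\,g.
\]
Then $[v_i-p_i,v_j-p_j]=g^{-1}\kappa(v_{gi},v_{gj})g$ lies in $\F G$, so
$[p_i,v_j]\equiv[p_j,v_i]$ modulo $\F G$. Since
$[h,v_j]\equiv(v_{hj}-v_j)h$ modulo $\F G$, this means that
\begin{equation}\label{supp}
 p_i(h)\,(v_{hj}-v_j)=p_j(h)\,(v_{hi}-v_i)\qquad\text{for all }h,i,j.
\end{equation}
Suppose $h\ne1$ and $p_i(h)\ne0$. By \eqref{supp}, every $j$ moved by $h$
lies in $\{i,hi\}$, so $h$ is a transposition moving $i$. For $h=(i\,j)$
with $i\ne j$, equation \eqref{supp} gives $p_j(h)=-p_i(h)$. Hence for each
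$g$ there is an admissible matrix $(m_{ij}(g))$ with
\[
 \lambda(g,v_i)=\sum_{j=1}^n m_{ij}(g)\,g\,(i\,j).
\]

\emph{Step 2: the coefficients are differences.}
Expanding $(gh)v_i=g(hv_i)$ gives
$\lambda(gh,v_i)=\lambda(g,v_{hi})h+g\lambda(h,v_i)$. Compare the
coefficients of $gh\,(i\,j)$. Writing $q$ for the ordered pair $(i,j)$,
where $i=j$ is allowed, we get
\begin{equation}\label{cocycle}
 m_q(gh)=m_{hq}(g)+m_q(h).
\end{equation}
Choose a base point $q$ in each of the two $G$-orbits of ordered pairs. By
\eqref{cocycle}, $m_q$ restricts to a homomorphism from the stabilizer of
$q$ to $(\F,+)$. The stabilizer is $S_{n-1}$ or $S_{n-2}$. It is generated
by transpositions and $2\ne0$ in $\F$, so this homomorphism is zero. By
\eqref{cocycle} again, $m_q(g)$ depends only on $gq$, so we may define
$a_{gq}=-m_q(g)$. Then \eqref{cocycle} reads $m_{hq}(g)=a_{hq}-a_{ghq}$,
that is,
\[
 m_{ij}(g)=a_{ij}-a_{gi,gj}\qquad\text{for all }g,i,j.
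\]
Since $(m_{ij}(g))$ is admissible, this remains true when each off-diagonal
entry $a_{ij}$ is replaced by $(a_{ij}-a_{ji})/2$. The resulting matrix is
admissible.
\end{proof}

Use this matrix to define $P_i$, and put $x_i=v_i-P_i\in\cH$. By
\eqref{cob}, we have $gx_i=x_{gi}g$. By Lemma~\ref{shift},
\begin{equation}\label{back}
 \kappa(v_i,v_j)=[x_i,x_j]+\sum_{k\ne i,j}a_{ijk}\,C_{ijk}\qquad(i\ne j).
\end{equation}
In particular $[x_i,x_j]\in\F G$. It remains to find these commutators.

\begin{lemma}\label{comm}
There is $t\in\F$ such that $[x_i,x_j]=t\sum_{k\ne i,j}C_{ijk}$ for all
$i\ne j$.
\end{lemma}

\begin{proof}
Let $X$ be the span of the $x_i$. The group acts on $X$ by
${}^gu=gug^{-1}$, permuting the $x_i$. Define alternating forms $\omega_g$
on $X$ by $[u,v]=\sum_g\omega_g(u,v)\,g$. Conjugating by $h\in G$ gives
\begin{equation}\label{inv}
 \omega_{hgh^{-1}}({}^hu,{}^hv)=\omega_g(u,v).
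\end{equation}
The elements $x_ig$ are linearly independent, and $[g,w]=({}^gw-w)g$ for
$w\in X$. So the Jacobi identity gives
\begin{equation}\label{jac}
 \omega_g(u,v)({}^gw-w)+\omega_g(v,w)({}^gu-u)+\omega_g(w,u)({}^gv-v)=0.
\end{equation}
Suppose that $\omega_g(x_i,x_j)\ne0$. We determine $g$.

First, $g\ne1$, because \eqref{inv} with $h=(i\,j)$ gives
$\omega_1(x_i,x_j)=-\omega_1(x_i,x_j)$.

Second, $g$ has no cycle of length $2$. Suppose $s=(k\,l)$ is such a cycle,
and put $r=x_k-x_l$. Then $s$ commutes with $g$, ${}^sr=-r$, and
${}^su\in u+\F r$ for all $u\in X$. So \eqref{inv} with $h=s$ gives
$\omega_g(r,u)=-\omega_g(r,u)$, whence $\omega_g(r,u)=0$ for all $u$. Now
\eqref{jac} with $(u,v,w)=(x_i,x_j,r)$ gives ${}^gr=r$. But ${}^gr=-r$, a
contradiction.

Third, by \eqref{jac}, the image of $g-1$ on $X$ is spanned by $x_{gi}-x_i$
and $x_{gj}-x_j$. The rank of $g-1$ is $\sum(\ell-1)$, summed over the cycle
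lengths $\ell$ of $g$, because the orbit sums form a basis of its kernel.
Hence $g$ is a single $3$-cycle, the rank is exactly $2$, and $g$ moves both
$i$ and $j$.

Thus $g=(i\,j\,k)$ or $g=(j\,i\,k)$ for some $k$. By \eqref{inv}, the scalar
$t=\omega_{(i\,j\,k)}(x_i,x_j)$ is the same for all triples of distinct
indices. Finally,
$\omega_{(j\,i\,k)}(x_i,x_j)=-\omega_{(j\,i\,k)}(x_j,x_i)=-t$.
\end{proof}

Lemma~\ref{action} gives \eqref{lam}, and Lemma~\ref{comm} with
\eqref{back} gives \eqref{kap}. This completes the proof of
Theorem~\ref{main}.\qed

\section{Consequences and sources}

The parameters in Theorem~\ref{main} are unique. Indeed, $2a_{ij}$ is the
coefficient of $1$ in $\lambda((i\,j),v_i)$ for $i\ne j$; $b_k$ is the
coefficient of $s_k=(k\ \,k{+}1)$ in $\lambda(s_k,v_k)$ for $k<n$; and $c$
is the coefficient of $(1\,2\,3)$ in $\kappa(v_1,v_2)$. This recovers the
count $\binom n2+(n-1)+1=n(n+1)/2$ of \cite{KS}. By Theorem~\ref{iso},
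however, the isomorphism type depends only on $c-a_{123}$.

Recall that the degenerate affine Hecke algebra is generated by $\F G$ and
commuting elements $z_1,\dots,z_n$, with relations $s_iz_i=z_{i+1}s_i-1$ and
$s_iz_j=z_js_i$ for $j\ne i,i+1$.

\begin{corollary}
If every element of $\F$ is a square, then every PBW algebra
$\cH_{\lambda,\kappa}$ is isomorphic to $S(V)\rtimes G$ or to the degenerate
affine Hecke algebra.
\end{corollary}

\begin{proof}
We have $\cD_0=S(V)\rtimes G$. If $t=u^2\ne0$, take the admissible matrix
with $a_{ii}=0$ and $a_{ij}=-u$ for $i<j$. Then $a_{ijk}=-t$ for all
distinct $i,j,k$. By \eqref{lam}, \eqref{kap} and \eqref{phi}, the elements
$z_i=(x_i+P_i)/(2u)$ of $\cD_t$ satisfy the degenerate affine Hecke
relations. The resulting homomorphism sends the spanning set
$\{z_1^{e_1}\cdots z_n^{e_n}g\}$ to a basis of $\cD_t$, so it is an
isomorphism.
\end{proof}

\subsection*{Sources of the ideas}
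The idea of shifting generators by elements of the group algebra comes from
\cite{D,RS,SW}. The overlap check in Lemma~\ref{exist} is the standard one
for $\lambda=0$; compare \cite[Lemma 1.5]{RS}. In Lemma~\ref{action}, Step~1
rederives facts found in \cite[Corollary 3.3]{SW} and
\cite[Section 5]{KS}, and Step~2 is the degree-one case of Shapiro's lemma,
written out. Lemma~\ref{comm} adapts arguments given over $\mathbb C$ in
\cite[Lemmas 1.8 and 2.2]{RS}. Its rank bound appears in arbitrary
characteristic in \cite[Corollary 3.2]{SW}, where it is credited to Griffeth
and Shepler.

\end{document}
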